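\documentclass[12pt]{amsart}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amssymb,amsmath,amsfonts,enumitem}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\sphere}{\overline{\mathbb{C}}}
\newcommand{\riem}{\Sigma}
\newcommand{\gr}{\mathbf{G}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dirichlet space of infinitely connected domains]{Dirichlet space of infinitely connected domains and the strict Grunsky inequality}
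\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a domain bounded by finitely many disjoint quasicircles, the Faber operator is an isomorphism onto the Dirichlet space, whose boundary values form the graph of a Grunsky operator of norm less than one. We determine when these statements hold in arbitrary connectivity, with no regularity assumed.

We show that the Grunsky operator of a countable family of non-overlapping conformal maps has norm less than one if and only if quasiconformal maps of the sphere can carry the images onto arbitrarily sparse families of round disks. For an arbitrary domain $\riem$, the Faber operator is always injective, and it is an isomorphism precisely when $\riem$ is an extension domain for functions of finite energy. If all but a polar subset of $\partial\riem$ lies on the boundaries of the components of $\sphere\setminus\overline{\riem}$, this is equivalent to the same geometric condition.
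\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results and preliminaries}\label{se:results}

We first define the operators and state the results. Earlier work is discussed in Section \ref{se:literature}, and consequences and examples are collected in Section \ref{se:applications}.

Let $\sphere$ be the Riemann sphere and $\disk$ the unit disk. Write
\[ \En_X(u)=\iint_X|\nabla u|^2\,dA,\qquad \En(u)=\En_{\sphere}(u). \]
For a domain $\riem$, let $W(\riem)$ be the space of functions in $W^{1,2}_{\mathrm{loc}}(\riem)$ with $\En_\riem(u)<\infty$, and put $W=W(\sphere)$. The Dirichlet space $\mathcal{D}(\riem)$ consists of the holomorphic elements of $W(\riem)$. Whenever these are regarded as Hilbert spaces, they are taken modulo constants and normed by $\En_\riem^{1/2}$. We call $\riem$ an \emph{extension domain} if every element of $W(\riem)$ is the restriction of an element of $W$.

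By a \emph{rigging} we mean a finite or countable family $f=(f_i)$ of conformal maps $f_i\colon\disk\to\sphere$ with pairwise disjoint images. The images $D_i$ are the \emph{caps}. Nothing is assumed about their boundaries. Define the Hilbert direct sums
\[ \mathcal{D}^+=\bigoplus_i\mathcal{D}(\disk),\qquad \mathcal{D}^-=\bigoplus_i\overline{\mathcal{D}(\disk)},\qquad \mathcal{H}=\mathcal{D}^-\oplus\mathcal{D}^+, \]
where the bar denotes complex conjugation. Taking boundary values identifies $\mathcal{H}$ with a sum of copies of $H^{1/2}(\mathbb{S}^1)/\mathbb{C}$, and $\mathcal{D}^\pm$ with its positive and negative frequency parts.

For $g=(g_i)\in\mathcal{D}^-$, the Cauchy transform \cite[Chapter 4]{AIM} provides $w_g\in W$, unique up to a constant, such that
\[ \overline\partial w_g=d(g_i\circ f_i^{-1})\ \text{ on each } D_i,\qquad \overline\partial w_g=0\ \text{ almost everywhere else}. \]
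The \emph{Grunsky operator} $\gr=\gr(f)\colon\mathcal{D}^-\to\mathcal{D}^+$ is defined by
\begin{equation}\label{eq:Grunsky}
 w_g\circ f_i=g_i+(\gr g)_i .
\end{equation}
For a single map this is the classical Grunsky operator. One always has $\|\gr\|\le1$; see \eqref{eq:area}.

If $\riem$ is any domain, the components of $\sphere\setminus\overline\riem$ are conformally equivalent to $\disk$. A rigging having them as its caps will be called a \emph{rigging of $\riem$}. Its \emph{Faber operator} is
\[ \mathbf{I}_f\colon\mathcal{D}^-\longrightarrow\mathcal{D}(\riem),\qquad g\longmapsto w_g|_\riem . \]
When there are finitely many rectifiable boundary curves, the Cauchy--Pompeiu formula shows that $\mathbf{I}_fg$ is the sum of the Cauchy integrals of the functions $g_i\circ f_i^{-1}$. Thus, apart from constants and the identification $\bar z=1/z$ on the circle, $\mathbf{I}_f$ and $\gr(f)$ are the operators of D.~Radnell, E.~Schippers and W.~Staubach \cite{RSS1}. For finitely many disjoint Weil--Petersson class quasicircles, they proved that $\mathbf{I}_f$ is an isomorphism and that the boundary values $(h\circ f_i)$ of the functions $h\in\mathcal{D}(\riem)$ form the graph of $\gr(f)$.

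\begin{description}
\item[Problem] Find all riggings for which $\|\gr(f)\|<1$, and all domains, of any connectivity, for which $\mathbf{I}_f$ is an isomorphism.
\end{description}

The answer involves two notions.

\begin{definition}\label{de:packing}
A family of disjoint continua $E_i\subset\mathbb{C}$ has \emph{packing constant at most $P$} if, for every open disk $B$ of radius $r$, the sum of $(\diam E_i)^2$ over any finite set of the $E_i$ meeting $B$, with one largest term omitted, is at most $Pr^2$.
\end{definition}

Applied to two continua, the definition gives
\begin{equation}\label{eq:separation}
 \dist(E_i,E_j)\ge 2P^{-1/2}\min(\diam E_i,\diam E_j),\qquad i\ne j.
\end{equation}

\begin{definition}\label{de:collars}
A finite family of disjoint continua in $\sphere$ has \emph{collars of energy at most $A$} if, for some enumeration $E_1,E_2,\ldots$, there are continuous real functions $u_k\in W$ such that
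\begin{enumerate}
\item $u_k=1$ on $E_k$, $u_k=0$ on $E_j$ for $j<k$, and $u_k$ is constant on $E_j$ for $j>k$;
\item the sets $Z_k=\{\nabla u_k\neq0\}$ are pairwise disjoint up to sets of area zero;
\item $\En(u_k)\le A$.
\end{enumerate}
\end{definition}

The sets $Z_k$ are measurable substitutes for disjoint annuli of definite modulus. A \emph{$K$-quasidisk} is the image of $\disk$ under a $K$-quasiconformal map of $\sphere$, and quasidisks are \emph{uniform} if one $K$ serves for all of them.

\medskip
\noindent\textbf{Geometric results.}

\begin{theorem}\label{th:Grunsky}
There is an absolute constant $\varepsilon_0>0$ such that the following are equivalent for every rigging $f$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|\gr(f)\|<1$.
\item For every $\varepsilon>0$, some quasiconformal map of $\sphere$ takes the closed caps onto disjoint round disks in $\mathbb{C}$ with packing constant at most $\varepsilon$.
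\item Such a map exists for $\varepsilon=\varepsilon_0$.
\item The caps are uniform quasidisks with disjoint closures, and there is an $M$ such that the complement of any finite set of closed caps is conformally equivalent to the complement of a family of vertical segments with packing constant at most $M$.
\item The caps are uniform quasidisks with disjoint closures, and there is an $A$ such that any finite set of closed caps has collars of energy at most $A$.
\end{enumerate}
The constants in these conditions depend only on one another \textup{(}and on $\varepsilon$ in \textup{(b))}, and not on the number of caps.
\end{theorem}

The constant $M$ for segments may be arbitrarily large. For round disks, finiteness of the packing constant is not enough (Example \ref{ex:negative}).

\medskip
\noindent\textbf{Analytic results.}

\begin{theorem}\label{th:Faber}
Let $\riem\subset\sphere$ be any domain and let $f$ be a rigging of $\riem$.
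\begin{enumerate}
\item $\mathbf{I}_f$ is an injective contraction.
\item $\mathbf{I}_f$ is an isomorphism if and only if $\riem$ is an extension domain. In that case $\|\gr(f)\|<1$,
\[ \|\mathbf{I}_fg\|^2=\|g\|^2-\|\gr(f)g\|^2, \]
and the boundary values of $\mathcal{D}(\riem)$ in $\mathcal{H}$ form the graph of $\gr(f)$.
\item Suppose that $\partial\riem\setminus\bigcup_i\partial D_i$ is polar, for instance countable. Then $\mathbf{I}_f$ is an isomorphism if and only if the conditions of Theorem \ref{th:Grunsky} hold.
\end{enumerate}
\end{theorem}

The boundary values in (2) are defined in Section \ref{se:extension}. Part (3) applies to every countably connected domain whose complementary components are points or closed Jordan domains.

\subsection{Literature}\label{se:literature}

For one cap, $\|\gr\|<1$ characterizes quasidisks, by theorems of R.~K\"uhnau and Ch.~Pommerenke \cite[Section 9.4]{Pom}. Y.~Shen \cite{Shen} showed that the Faber operator of a Jordan curve is an isomorphism exactly for quasicircles; the survey \cite{SS} describes this and related results. The theorem of \cite{RSS1} was extended to finitely many arbitrary disjoint quasicircles in \cite{RSS2}, where $\|\gr\|<1$ is also proved, and to compact surfaces of higher genus by M.~Shirazi \cite{Shirazi}. These are the closest earlier results, and all of them concern finitely many curves. In that setting condition (e) holds trivially, whereas for infinitely many caps their interaction across scales is the main issue.

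M.~Bonk \cite{Bonk} proved that uniform quasidisks which are separated as in \eqref{eq:separation} can be made round simultaneously by a quasiconformal map, and D.~Ntalampekos \cite{Nt} characterized the families for which this is possible. Those theorems do not make the disks sparse, and their hypotheses do not imply $\|\gr\|<1$. We follow Bonk in applying Koebe's theorem to finite subfamilies and passing to a limit. S.~Eriksson-Bique and J.~Gong \cite{EG} showed that a small density condition, close to Definition \ref{de:packing}, is sufficient for Poincar\'e inequalities on the complement of separated quasidisks. This is akin to our implication (c)$\Rightarrow$(a). Slit models of carpets appear in work of J.~Mackay, J.~Tyson and K.~Wildrick \cite{MTW}, and H.~Hakobyan and W.~Li \cite{HL} showed that square summability of the relative slit lengths governs the quasisymmetric embedding of dyadic slit carpets. The main new point here is the implication (a)$\Rightarrow$(b), and the construction of collars on which it rests.

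The relation between the Grunsky norm and ratios of Dirichlet integrals goes back to the theory of Fredholm eigenvalues; see \cite{Ahl}. The orthogonal decomposition used in Section \ref{se:extension} is classical \cite[Chapter V]{AS}.

\section{The Grunsky operator of an arbitrary rigging}

\subsection{Function spaces and boundary values}

We will use the following classical results.
\begin{enumerate}[label=(F\arabic*)]
\item If the Grunsky operator of a single map has norm at most $\kappa<1$, then the image is a $K$-quasidisk, where $K$ depends only on $\kappa$ \cite[Section 9.4]{Pom}.
\item A domain bounded by finitely many disjoint Jordan curves can be mapped conformally onto the complement of disjoint vertical segments, and also onto the complement of disjoint closed round disks, with a prescribed point going to $\infty$. The maps extend continuously to the boundary \cite[Chapter V]{Gol}.
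\item Quasicircles have area zero and are removable for quasiconformal homeomorphisms. The boundary of a $K$-quasidisk admits a $K^2$-quasiconformal reflection. A quasiconformal map between two domains bounded by finitely many disjoint quasicircles extends quasiconformally to $\sphere$ \cite[Section II.8]{LV}.
\item If a sense-preserving homeomorphism of $\mathbb{S}^1$ changes the moduli of the quadrilaterals $\disk(z_1,z_2,z_3,z_4)$ by at most a factor $C$, then it has a quasiconformal extension to $\disk$ whose dilatation depends only on $C$ \cite{BA}.
\end{enumerate}

Fix a rigging and put $D=\bigcup_iD_i$ and $S=\sphere\setminus D$. By Stokes' theorem and the density of smooth functions,
\begin{equation}\label{eq:Stokes}
 \iint_{\sphere}du\wedge dv=0,\qquad u,v\in W.
\end{equation}
Taking $v=\bar u$ shows that $\partial u$ and $\overline\partial u$ have the same $L^2$ norm. For $u=w_g$ this gives the area theorem
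\begin{equation}\label{eq:area}
 \En_S(w_g)=\|g\|^2-\|\gr g\|^2 .
\end{equation}
The norm of $\gr$ depends only on the caps and is M\"obius invariant. The Grunsky operator of a subfamily is a compression of $\gr$, so $\|\gr\|$ is the supremum of the norms for finite subfamilies.

For an open set $U$ let $W_0(U)$ be the closure of $C_c^\infty(U)$ in $W^{1,2}(\sphere)$. The complement of a cap has positive capacity, so the energy is an equivalent norm on $W_0(D_i)$, and composition with $f_i$ identifies $W_0(D_i)$ with $W_0(\disk)$. For $u\in W$, let $[u]_i$ be the harmonic function on $\disk$ with the same trace as $u\circ f_i$. We call $[u]=([u]_i)\in\mathcal{H}$ the \emph{boundary values} of $u$. By Dirichlet's principle,
\begin{equation}\label{eq:Dirichlet}
 \|[u]\|^2=\sum_i\min\{\En_{D_i}(u+v):v\in W_0(D_i)\}\le\En_D(u).
\end{equation}
By adding elements of the spaces $W_0(D_i)$ we may replace $u$ in the caps by any functions of finite total energy with the same traces, without changing $du$ on $S$. Note that $[w_g]=g+\gr g$.

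\begin{lemma}\label{le:energy}
Suppose that $\|\gr\|\le\kappa<1$ and put $\lambda=(1-\kappa)^{-2}$. Then
\begin{enumerate}
\item every $h\in\mathcal{H}$ equals $[u]$ for some $u\in W$ with $\En_S(u)\le\lambda\|h\|^2$;
\item $\|[u]\|^2\le\lambda\,\En_S(u)$ for all $u\in W$.
\end{enumerate}
Conversely, if \textup{(2)} holds for some $\lambda\ge1$, then $\|\gr\|^2\le(\lambda-1)/(\lambda+1)$.
\end{lemma}

\begin{proof}
For $a,b\in\mathcal{D}^-$ let $u=w_a+\overline{w_b}$. Then $[u]=(a+\bar b)+(\gr a+\overline{\gr b})$. The map $a+\bar b\mapsto \gr a+\overline{\gr b}$ has norm at most $\kappa$ on $\mathcal{H}$, so we can solve $[u]=h$ with $\|a\|^2+\|b\|^2\le\lambda\|h\|^2$. On $S$ the forms $dw_a$ and $d\overline{w_b}$ are of types $(1,0)$ and $(0,1)$, hence orthogonal. Now (1) follows from \eqref{eq:area}.

In (2) we may take $u$ real. Use (1) to choose $v$ so that each $[v]_i$ is the harmonic conjugate of $[u]_i$. The integral of $du\wedge dv$ over a cap depends only on the traces. Hence by \eqref{eq:Stokes}
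\[ \|[u]\|^2=\iint_Ddu\wedge dv=-\iint_Sdu\wedge dv\le\En_S(u)^{1/2}\lambda^{1/2}\|[u]\|. \]

For the converse, (2) with $u=w_g$ reads $\|g\|^2+\|\gr g\|^2\le\lambda(\|g\|^2-\|\gr g\|^2)$.
\end{proof}

\begin{corollary}\label{co:invariance}
The condition $\|\gr\|<1$ is preserved, quantitatively, when a quasiconformal map of $\sphere$ is applied to the caps.
\end{corollary}

\begin{proof}
A $K$-quasiconformal map respects the spaces $W$ and $W_0$, and changes the energy on any measurable set by at most a factor $K$. By \eqref{eq:Dirichlet}, inequality (2) persists with $K^2\lambda$ in place of $\lambda$.
\end{proof}

\subsection{Sparse families of round disks}

In this subsection $C$ denotes absolute constants and $|X|$ is the area of $X$.

\begin{proposition}\label{pr:round}
There is an absolute constant $C_0$ such that $\|\gr\|\le C_0\sqrt P$ whenever the closed caps are disjoint round disks in $\mathbb{C}$ with packing constant at most $P$.
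\end{proposition}

\begin{proof}
We may assume that $0<P\le1/4$ and that there are finitely many caps $D_j=B(z_j,r_j)$, with $r_1\ge r_2\ge\cdots$. Put $\rho_j=r_j/\sqrt P\ge2r_j$ and $B_j=B(z_j,\rho_j)$, so that $|D_j|=P|B_j|$. By \eqref{eq:separation},
\begin{equation}\label{eq:far}
 \dist(D_i,D_j)\ge4\rho_j,\qquad i<j.
\end{equation}
We first claim that
\begin{equation}\label{eq:Carleson}
 \sum_j|B_j|\inf_{B_j}H\le4\iint_{\mathbb{C}} H\,dA\qquad\text{for all measurable }H\ge0.
\end{equation}
By integration over the level sets of $H$, it suffices to show that $\sum_{j\in J}|B_j|\le4|\bigcup_{j\in J}B_j|$ for each set of indices $J$. Going through $J$ in order, select disjoint disks $B_k$ so that every $B_j$ meets a selected $B_k$ with $k\le j$. Then $D_j\subset3B_k$. The packing condition on $3B_k$ gives $\sum4r_j^2\le9r_k^2$, where the sum is over such $j>k$. Since $1+9/4\le4$, the claim follows.

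Write $\overline\partial w_g=\phi\,d\bar z$, and let $T$ be the Beurling transform. We must show that $\|T\phi\|_{L^2(D)}\le C\sqrt P\|\phi\|_2$. The function $\phi$ is antiholomorphic on $D_j$, so $T(\phi\chi_{D_j})=0$ on $D_j$. (For the unit disk, the function equal to $\bar z^n$ inside and $z^{-n}$ outside is the Cauchy transform of $n\bar z^{n-1}\chi_\disk$.) For $z\in D_j$ we therefore have, by \eqref{eq:far},
\begin{equation}\label{eq:split}
 |T\phi(z)|\le|T(\phi\chi_{\mathbb{C}\setminus B_j})(z)|+\sum_{i>j}\iint_{D_i\cap B_j}\frac{|\phi(\zeta)|}{|\zeta-z|^2}\,dA(\zeta).
\end{equation}
Let $T^*$ be the maximal truncated Beurling transform and $\mathcal{M}$ the Hardy--Littlewood maximal operator. Both are bounded on $L^2$ \cite[Chapter 4]{AIM}. For any $\xi\in B_j$, comparison with the truncation outside $B(\xi,4\rho_j)$ bounds the first term in \eqref{eq:split} by $T^*\phi(\xi)+C\mathcal{M}\phi(\xi)$. By \eqref{eq:Carleson}, this term has norm at most $C\sqrt P\|\phi\|_2$ in $L^2(D)$.

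We estimate the second term by duality. Let $\psi\ge0$ have norm one in $L^2(D)$, and put $a_j=\|\psi\|_{L^2(D_j)}$. Define $\Psi_j=0$ on $\overline{D_j}$ and
\[ \Psi_j(\zeta)=\min\Big(1,\frac{\rho_j}{|\zeta-z_j|}\Big)\iint_{D_j}\frac{\psi(z)}{|\zeta-z|^2}\,dA(z),\qquad\zeta\notin\overline{D_j}. \]
Put $F_i=\sum_{j<i}\Psi_j$ and $F=\sum_j\Psi_j$. These functions have three properties. First, $\|\Psi_j\|_2\le Ca_j$, by Schur's test with the weight $\dist(\cdot,\partial D_j)^{-1/2}$. Second, $\sup_{B_i}F_i\le C\inf_{B_i}F_i$, by \eqref{eq:far}. Third, $\Psi_i(\zeta)\le Ca_i\rho_i^2|\zeta-z_i|^{-3}$ outside $B_i$. Integrating separately over $B_i$ and its complement, we obtain
\[ \iint_{\mathbb{C}}\Psi_iF_i\,dA\le Ca_i|B_i|^{1/2}\inf_{B_i}\mathcal{M}F . \]
By the Cauchy--Schwarz inequality and \eqref{eq:Carleson},
\[ \|F\|_2^2=\sum_i\|\Psi_i\|_2^2+2\sum_i\iint_{\mathbb{C}}\Psi_iF_i\,dA\le C+C\|F\|_2 , \]
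so $\|F\|_2\le C$. The pairing of $\psi$ with the second term in \eqref{eq:split} is at most
\[ \sum_i\iint_{D_i}|\phi|F_i\,dA\le C\|\phi\|_2\Big(P\sum_i|B_i|\inf_{B_i}F^2\Big)^{1/2}\le C\sqrt P\|\phi\|_2 .\qedhere \]
\end{proof}

\section{Parallel slit domains and collars}

\subsection{The slit model of a rigging}

Here we prove that (a) implies (d). A function $v\in W$ has a representative which is absolutely continuous on almost every circle about a given point $p$. The Cauchy--Schwarz inequality on these circles gives
\begin{equation}\label{eq:circles}
 \En(v)\ge\frac1{2\pi}\int_0^\infty\Big(\osc_{|z-p|=t}v\Big)^2\,\frac{dt}t .
\end{equation}
We will use this for the \emph{truncated logarithm} of an annulus $a<|z-p|<ae^{\Lambda}$. This is the continuous function equal to $\log|z-p|$ on the annulus and constant on either side of it. Its energy is $2\pi\Lambda$. If, on almost every circle $|z-p|=t$ in the annulus, $v$ takes both the value $\log t$ and a fixed value $b$, then
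\begin{equation}\label{eq:log}
 \En(v)\ge\frac1{2\pi}\int_a^{ae^\Lambda}|\log t-b|^2\,\frac{dt}t\ge\frac{\Lambda^3}{24\pi}.
\end{equation}

\begin{proposition}\label{pr:slit}
If $\|\gr\|\le\kappa<1$, then condition \textup{(d)} holds with constants depending only on $\kappa$.
\end{proposition}

\begin{proof}
The caps are uniform quasidisks by (F1). Suppose that $\overline{D_i}$ and $\overline{D_j}$ share a point $p$, which we may take to be finite. Let $u$ be the truncated logarithm of an annulus about $p$, so small that all its circles meet both caps. Lemma \ref{le:energy}(1), applied to these two caps, gives $v\in W$ which equals $u$ on $D_i$, is constant on $D_j$, and satisfies $\En(v)\le2\pi(1+\lambda)\Lambda$. For large $\Lambda$ this contradicts \eqref{eq:log}. So the closures are disjoint.

Now pass to a finite subfamily. Let $\Omega$ be the complement of its closed caps, and let $\varphi$ map $\Omega$ conformally onto the complement of vertical segments $E_i=\varphi(\partial D_i)$ of lengths $\ell_i$. We claim that for every real Lipschitz function $u$ which is constant near $\infty$ there are continuous $v_i\in W$ such that
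\begin{equation}\label{eq:splitting}
 v_i=u\text{ on }E_i,\qquad v_i\text{ is constant on each }E_j\ (j\ne i),\qquad\sum_i\En(v_i)\le\lambda^2\En(u).
\end{equation}
Indeed, by reflection and cutting off, $u\circ\varphi$ extends to a continuous function $U\in W$. Lemma \ref{le:energy}(2) gives $\sum_i\|[U]_i\|^2\le\lambda\En(u)$. Lemma \ref{le:energy}(1) gives $V_i\in W$ which equals $U$ on $D_i$, is constant on each of the other caps, and satisfies $\En_\Omega(V_i)\le\lambda\|[U]_i\|^2$. By Dirichlet's principle we may take $V_i$ harmonic in $\Omega$. It is then continuous, since its boundary data are continuous and $\Omega$ is regular for the Dirichlet problem. Consequently $v_i=V_i\circ\varphi^{-1}$ extends continuously to the segments, with the stated values. Segments are removable for continuous functions of finite energy, so $v_i\in W$. This proves \eqref{eq:splitting}.

Let $d=\dist(E_i,E_j)$ and $\ell=\min(\ell_i,\ell_j)$, and suppose that $\Lambda=\log(\ell/(2d))>0$. Let $p\in E_j$ be a point nearest to $E_i$. All circles about $p$ with radii between $d$ and $\ell/2$ meet both segments. Applying \eqref{eq:splitting} to the truncated logarithm and using \eqref{eq:log}, we get $\Lambda^2\le48\pi^2\lambda^2$. Thus in all cases $d\ge s\ell$, where $s>0$ depends only on $\kappa$.

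Finally consider a disk $B(p,r)$. Apart from a longest one, the segments meeting it have length at most $2r/s$, and so lie in $B(p,R)$ with $R=(1+2/s)r$. Choose $u$ equal to $\operatorname{Im}(z-p)$ on $B(p,R)$, with $\En(u)\le CR^2$. If $E_i\subset B(p,R)$, then $v_i$ has oscillation at least $2t$ on the circle of radius $t<\ell_i/2$ about the midpoint of $E_i$. By \eqref{eq:circles}, $\En(v_i)\ge\ell_i^2/(4\pi)$. Hence the sum of these $\ell_i^2$ is at most $4\pi C\lambda^2R^2$, as required.
\end{proof}

\subsection{Construction of collars}

The next proposition is the main step. It exploits the fact that a horizontal stretch dilutes a family of vertical segments without changing their lengths.

\begin{proposition}\label{pr:collars}
A finite family of disjoint nondegenerate vertical segments with packing constant at most $M$ has collars whose energy is bounded in terms of $M$ alone.
\end{proposition}

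We need a lemma on intervals.

\begin{lemma}\label{le:intervals}
Let $0<s\le1$ and $0<\sigma\le s^2/20$. Let $Y_1,Y_2,\ldots$ be finitely many closed intervals of lengths $\ell_1\ge\ell_2\ge\cdots$, with $\dist(Y_i,Y_j)\ge s\ell_j$ for $i<j$. Let $Y_j^+$ be the closed $2\sigma\ell_j$-neighbourhood of $Y_j$. If $\bigcup_jY_j^+$ is connected, then it lies within distance $s\ell_1/2$ of $Y_1$.
\end{lemma}

\begin{proof}
We use induction on the number of intervals. Each component $V$ of $\bigcup_{j>1}Y_j^+$ meets $Y_1^+$, and lies within distance $s\ell_j/2$ of some $Y_j$ with $j>1$. Hence $s\ell_j\le2\sigma\ell_1+s\ell_j/2$, and $V$ has length at most $2\ell_j\le8\sigma\ell_1/s$. So $V$ lies within distance $10\sigma\ell_1/s\le s\ell_1/2$ of $Y_1$. The same is true of $Y_1^+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:collars}]
In this proof, distances and neighbourhoods in the plane refer to the maximum norm. Assume that $M\ge1$ and set
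\[ s=M^{-1/2},\qquad \sigma=\frac{s^2}{400},\qquad\tau=\frac{s\sigma}{10},\qquad c=\frac s{10}. \]
Fix an integer $n\ge13000M/(\sigma^2\tau)$, and set
\[ \eta=c^{2n+1}\tau,\qquad\theta=\sigma\eta,\qquad L=\frac1{2n\theta}. \]
All these numbers depend only on $M$.

\smallskip
\emph{Step 1: stretching, and the inductive statement.}
Apply the map $(x,y)\mapsto(x/\eta,y)$. It changes energies by at most a factor $1/\eta$, so it suffices to find collars for the image family. Write this family as $E_j=\{x_j\}\times Y_j$, with lengths $\ell_1\ge\ell_2\ge\cdots$. The packing condition for the original family gives
\begin{equation}\label{eq:sep}
 \max\big(\eta|x_i-x_j|,\dist(Y_i,Y_j)\big)\ge s\ell_j,\qquad i<j.
\end{equation}
In particular $\dist(E_i,E_j)\ge s\ell_j$. For every axis-parallel rectangle $Q$ of width $r/\eta$ and height $r$, it also gives
\begin{equation}\label{eq:rows}
 \sum\{\ell_j^2:\ell_j\le r,\ E_j\cap Q\ne\emptyset\}\le2Mr^2 .
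\end{equation}

Let $N_j\subset N_j^*$ be the closed neighbourhoods of $E_j$ of radii $\tau\ell_j$ and $\sigma\ell_j$. If $j<m$, then $N_m$ misses $E_j$. If in addition $N_m$ meets $N_j$, then $s\ell_m\le2\tau\ell_j$. Therefore
\begin{equation}\label{eq:nested}
 j<m,\quad N_j\cap N_m\ne\emptyset\quad\Longrightarrow\quad\ell_m\le\sigma\ell_j/5\ \text{ and }\ N_m^*\subset N_j^* .
\end{equation}

By downward induction on $k$ we construct Lipschitz functions $v_k\colon\mathbb{C}\to[0,1]$ such that
\begin{enumerate}[label=(\roman*)]
\item $v_k=1$ on $E_k$ and $v_k=0$ outside $N_k$;
\item $\En(v_k)\le2L^2$;
\item $v_k$ is constant on $R_j=\{v_j\ge1/2\}$ for every $j>k$.
\end{enumerate}
The functions $u_k=\max(2v_k-1,0)$ are then the required collars. Indeed $E_j\subset R_j$, the gradient of $u_j$ vanishes outside $R_j$, and for $k<j$ the gradient of $u_k$ vanishes almost everywhere on $R_j$.

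Suppose that $v_j$ has been constructed for all $j>k$. After a translation and a dilation we may assume that $E_k=\{0\}\times[-1,0]$. Let
\[ \mathcal{B}=\{j>k:\ell_j>\eta,\ N_j^*\cap N_k\ne\emptyset\}. \]
For $j\in\mathcal{B}$ we have $s\ell_j\le\dist(E_j,E_k)\le\tau+\sigma\ell_j$, so $\ell_j\le2\tau/s$ and $|x_j|\le s/4$. For $i<j$ in $\mathcal{B}\cup\{k\}$ it follows that $\eta|x_i-x_j|<s\ell_j$, and \eqref{eq:sep} forces
\begin{equation}\label{eq:projections}
 \dist(Y_i,Y_j)\ge s\ell_j .
\end{equation}
The intervals $Y_j$, $j\in\mathcal{B}$, are thus disjoint from one another and from $Y_k$. They lie within distance $5\tau/s$ of $Y_k$, so
\begin{equation}\label{eq:length}
 \sum_{j\in\mathcal{B}}\ell_j\le10\tau/s .
\end{equation}

\smallskip
\emph{Step 2: choice of $2n$ heights.}
No interval $[ct,t]$ with $t>0$ is covered by the intervals $Y_j^+$, $j\in\mathcal{B}$. Otherwise, by Lemma \ref{le:intervals}, it would lie within distance $s\ell_m/2$ of one $Y_m$, $m\in\mathcal{B}$. Comparing lengths would give $\ell_m\ge t/4$. But \eqref{eq:projections} would give $s\ell_m\le ct+s\ell_m/2$, that is, $\ell_m\le t/5$.

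For $\nu=1,\ldots,n$ we can therefore choose a height in $[c^{2\nu}\tau,c^{2\nu-1}\tau]$ which lies in no $Y_j^+$, $j\in\mathcal{B}$. We choose $n$ heights below $-1$ in the same way. These $2n$ heights are more than $2\theta$ apart, and their distances from $Y_k$ are between $10\eta$ and $\tau/10$.

\smallskip
\emph{Step 3: choice of $2n$ abscissae.}
Let $q(x)$ be the sum of $\ell_j^2$ over the segments with $\ell_j\le\eta$ which meet $[x-\eta,x+\eta]\times[-2,1]$. The rectangle $Q_0=[-\frac12,\frac12]\times[-2,1]$ is covered by at most $4/\eta$ rectangles of width $1$ and height $\eta$. By \eqref{eq:rows},
\[ \int_{-\tau}^{\tau}q(x)\,dx\le2\eta\cdot\frac4\eta\cdot2M\eta^2=16M\eta^2 . \]
From $[\tau/4,3\tau/4]$ remove the points where $q>128M\eta^2/\tau$, and the points within distance $2\sigma\ell_j$ of $x_j$ for some $j\in\mathcal{B}$. Each of these two sets has length at most $\tau/8$, the second by \eqref{eq:length}. The remainder has length at least $\tau/4>4n\theta$, so it contains $n$ points more than $2\theta$ apart. We choose $n$ such points, and likewise $n$ points in $[-3\tau/4,-\tau/4]$.

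\smallskip
\emph{Step 4: a staircase function.}
Call the closed intervals of radius $\theta$ about the chosen abscissae and heights \emph{steps}. Let $\alpha(x)$ be the continuous function which equals $1$ at $0$, drops linearly by $1/n$ across the step about each abscissa as $|x|$ increases, and is locally constant elsewhere. Define $\beta(y)$ in the same way from the heights, starting with the value $1$ on $Y_k$. Put
\[ u(x,y)=\min(\alpha(x),\beta(y)). \]
Then $u$ is $L$-Lipschitz, equals $1$ within distance $5\eta$ of $E_k$, and vanishes beyond distance $\tau-5\eta$ from $E_k$. In particular $\En(u)\le L^2$. Let
\[ \mathcal{S}=\{j>k:u\text{ is not constant on }N_j^*\}. \]
For $j\in\mathcal{B}$ the two projections of $N_j^*$ miss the corresponding steps, because $\theta<\sigma\ell_j$. Hence every $j\in\mathcal{S}$ has $\ell_j\le\eta$. As $N_j^*$ then has diameter at most $2\eta$,
\begin{equation}\label{eq:inside}
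 N_j^*\subset N_k\setminus E_k\subset Q_0,\qquad j\in\mathcal{S}.
\end{equation}
Moreover, for $j\in\mathcal{S}$ one of the projections of $N_j^*$ meets a step. Thus either $\ell_j^2$ is counted in $q(x)$ for a chosen abscissa $x$, or $E_j$ meets $[-\frac12,\frac12]\times[y-\frac\eta2,y+\frac\eta2]$ for a chosen height $y$. By Step 3 and \eqref{eq:rows},
\begin{equation}\label{eq:gain}
 L^2\sum_{j\in\mathcal{S}}\ell_j^2\le L^2\cdot2n\Big(\frac{128M}\tau+2M\Big)\eta^2\le\frac{65M}{n\sigma^2\tau}\le\frac1{200}.
\end{equation}

\smallskip
\emph{Step 5: correction near the short segments.}
For $j\in\mathcal{S}$ let $z_j$ be the midpoint of $E_j$, and define
\[ p_j=u(z_j)+L\ell_j\big(5\min(2v_j,1)-1\big)\ \text{ on }\{v_j>0\},\qquad p_j=-\infty\ \text{ elsewhere}. \]
On $N_j$ we have $|u-u(z_j)|\le L\ell_j$. So at the points of $N_j$ where $v_j=0$, which include $\partial N_j$, the first formula would give a value not exceeding $u$. Hence $\max(u,p_j)$ is Lipschitz. Put
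\[ v=\max\big(u,\max_{j\in\mathcal{S}}p_j\big),\qquad v_k=\min(v,1). \]
Property (i) follows from \eqref{eq:inside}. By \eqref{eq:gain} and the inductive hypothesis,
\[ \En(v_k)\le\En(u)+100L^2\sum_{j\in\mathcal{S}}\ell_j^2\,\En(v_j)\le L^2+\tfrac12\cdot2L^2, \]
which is (ii).

To verify (iii), fix $j>k$. For $m\in\mathcal{S}$ with $m\le j$, the function $p_m$ is constant on $R_j$, possibly equal to $-\infty$. For $m<j$ this is the inductive hypothesis, and for $m=j$ it is the definition of $R_j$. It remains to consider $u$, and those $p_m$ for which $m\in\mathcal{S}$, $m>j$ and $N_m\cap N_j\ne\emptyset$.

If $j\notin\mathcal{S}$, then $u$ is constant on $N_j^*\supset R_j$, and by \eqref{eq:nested} there are no such $m$. If $j\in\mathcal{S}$, then on $R_j$ we have $p_j=u(z_j)+4L\ell_j\ge u$, and for such $m$ we have by \eqref{eq:nested}
\[ p_m\le u(z_m)+4L\ell_m\le u(z_j)+L\ell_j+5L\ell_m\le p_j . \]
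In both cases $v$ is constant on $R_j$. This completes the induction.
\end{proof}

\section{Characterization of the strict Grunsky inequality}

\subsection{Stretching the collars}

Collars can be transported by maps which are defined only outside the continua. Let $\Phi\colon\Omega\to\Omega'$ be a quasiconformal map between finitely connected domains, and let $u\in W$ be real, continuous, and constant on each component of $\sphere\setminus\Omega$. The map $\Phi$ matches the complementary components of the two domains, so $u\circ\Phi^{-1}$ extends by the same constants to a continuous function $u'$ on $\sphere$.

This function lies in $W$, and its gradient vanishes almost everywhere outside $\Omega'$. To see this, compose $u'$ with $1$-Lipschitz functions which are constant near each of these finitely many values and tend uniformly to the identity. The compositions are locally constant near $\sphere\setminus\Omega'$, have bounded energy, and converge uniformly to $u'$. In particular, having collars of energy at most $A$ is a conformal invariant of the complementary domain.

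\begin{lemma}\label{le:packing}
There is an absolute constant $C_1$ with the following property. If finitely many disjoint closed round disks in $\mathbb{C}$ have collars of energy at most $A<1/C_1$, then their packing constant is at most $C_1A$.
\end{lemma}

\begin{proof}
Let $B$ be a disk of radius $r$. Consider only the disks $E_k$ which meet $B$, in the order given by the collars, and let $d_k$ be their diameters. For each $k$ except the first, put $e_k=\min(d_k,\max_{j<k}d_j)$. By induction on the number of disks, the numbers $e_k$ are a rearrangement of the numbers $d_k$ with one largest omitted.

Each of the sets $\{u_k=1\}$ and $\{u_k=0\}$ contains a disk of diameter $\min(e_k,r)$ lying in $2B$. The Sobolev--Poincar\'e inequality on $2B$ therefore gives
\[ \min(e_k,r)^2\le C\Big(\iint_{2B}|\nabla u_k|\,dA\Big)^2\le CA\,|Z_k\cap2B| . \]
Since the sets $Z_k$ are disjoint, $\sum_k\min(e_k,r)^2\le C_1Ar^2<r^2$. Hence every $e_k$ is less than $r$, and $\sum_ke_k^2\le C_1Ar^2$.
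\end{proof}

\begin{proposition}\label{pr:stretch}
Let finitely many $K_0$-quasidisks $D_k$ have disjoint closures with collars of energy at most $A$. Let $p$ lie outside the closures, and let $\varepsilon>0$. Then there is a quasiconformal map of $\sphere$ which takes $p$ to $\infty$ and the sets $\overline{D_k}$ onto round disks with packing constant at most $\varepsilon$. Its dilatation is bounded in terms of $K_0$, $A$ and $\varepsilon$.
\end{proposition}

\begin{proof}
We may assume that $\varepsilon<1$ and $C_0\sqrt\varepsilon\le1/2$. Put $K=\max(1,C_1A/\varepsilon)$ and
\[ \mu=\frac{K-1}{K+1}\,\frac{\partial u_k/\partial\bar z}{\partial u_k/\partial z}\ \text{ on }Z_k,\qquad\mu=0\ \text{ elsewhere}. \]
This is well defined because the sets $Z_k$ are disjoint. Let $F$ be a $K$-quasiconformal map of $\sphere$ with Beltrami coefficient $\mu$. On $Z_k$ its direction of greatest stretching is that of $\nabla u_k$, so $\En(u_k\circ F^{-1})=\En(u_k)/K$.

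Let $\Omega$ be the complement of the closed quasidisks. Following $F$ by a conformal map from (F2), we obtain a $K$-quasiconformal map $\Phi$ of $\Omega$ onto the complement of closed round disks $\overline{D_k'}$, with $\Phi(p)=\infty$. These disks have collars of energy at most $A/K$. By Lemma \ref{le:packing} their packing constant is at most $\varepsilon$, and by Proposition \ref{pr:round} their Grunsky norm is at most $1/2$.

By (F3), $\Phi$ extends quasiconformally to $\sphere$, but we must still control the dilatation in the $D_k$. Let $f_k$ and $\tilde f_k$ map $\disk$ conformally onto $D_k$ and $D_k'$, and let $\gamma$ be the boundary map of $\tilde f_k^{-1}\circ\Phi\circ f_k$. Let $h$ be harmonic on $\disk$ with finite energy. Lemma \ref{le:energy}(1), applied to the round disks, gives $u\in W$ such that $u\circ\tilde f_k=h$, $u$ is constant on each of the other round disks, and the energy of $u$ outside $D_k'$ is at most $4\En_\disk(h)$. The energy of $u\circ\Phi$ outside $D_k$ is then at most $4K\En_\disk(h)$. Reflecting into $D_k$, we conclude that the harmonic extension of $h\circ\gamma$ has energy at most $4KK_0^2\En_\disk(h)$.

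The modulus of a quadrilateral is the least energy of a function equal to $0$ and $1$ on two opposite sides. Applying the last estimate to a quadrilateral and to its conjugate shows that $\gamma$ changes moduli by at most a factor $4KK_0^2$. By (F4) we may redefine $\Phi$ in each $D_k$, keeping its boundary values, so that its dilatation there depends only on $KK_0^2$. Quasicircles are removable, so the resulting homeomorphism is as required.
\end{proof}

\subsection{Proof of Theorem \ref{th:Grunsky}}

The implication (a)$\Rightarrow$(d) is Proposition \ref{pr:slit}. The implication (d)$\Rightarrow$(e) follows from Proposition \ref{pr:collars} and the conformal invariance of collars.

Assume (e) and fix $\varepsilon>0$. Some point $p$ lies in no closed cap: by Sierpi\'nski's theorem, the sphere is not a countable union of two or more disjoint nonempty closed sets. Apply Proposition \ref{pr:stretch} to an increasing sequence of finite subfamilies which exhausts the caps. After composing with similarities, the resulting maps send $p$ to $\infty$ and two other fixed points to $0$ and $1$. Their dilatations are bounded, so a subsequence converges uniformly on the sphere to a quasiconformal map $\Phi$. Each $\Phi(\overline{D_i})$ is a bounded limit of round disks, hence a round disk. If finitely many of these meet an open disk $B$, then so do their approximants from some point on. The packing bound therefore passes to the limit, and (b) holds.

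Clearly (b) implies (c). With $\varepsilon_0=(2C_0)^{-2}$, the implication (c)$\Rightarrow$(a) follows from Proposition \ref{pr:round} and Corollary \ref{co:invariance}. Every step is quantitative. \qed

\section{Representation of $\mathcal{D}(\riem)$ by the Faber and Grunsky operators}

In this section $\riem$ is an arbitrary domain and $f$ is a rigging of $\riem$, so that $S=\overline\riem$. We use quasicontinuous representatives of elements of $W$. The necessary potential theory can be found in \cite[Chapters 6 and 9]{AH}.

\subsection{The Faber isomorphism and the graph of the Grunsky operator}\label{se:extension}

\begin{lemma}\label{le:thin}
If $u\in W$ equals a constant $b$ almost everywhere on a domain $U$, then $u=b$ quasi-everywhere on $\overline U$. If $U=\riem$, then also $[u]=0$.
\end{lemma}

\begin{proof}
We have $u=b$ quasi-everywhere on $U$, and $u$ is finely continuous outside a polar set. A connected plane set with more than one point is non-thin at every point of its closure \cite[Theorem 3.8.3]{Ran}. This gives the first assertion. A function in $W$ which vanishes quasi-everywhere outside an open set belongs to $W_0$ of that set \cite[Section 9.1]{AH}. If $U=\riem$, then $u-b\in W_0(D)$, and so $(u-b)\chi_{D_i}\in W_0(D_i)$ for every $i$.
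\end{proof}

If $h\in\mathcal{D}(\riem)$ has an extension $H\in W$, we define its boundary values by $\mathcal{C}_fh=[H]$. By the lemma they do not depend on the extension. For a domain bounded by finitely many disjoint quasicircles they are the usual traces of the functions $h\circ f_i$, modulo constants. By \eqref{eq:Grunsky},
\begin{equation}\label{eq:graph}
 \mathcal{C}_f\,\mathbf{I}_fg=g+\gr g .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:Faber}, parts \textup{(1)} and \textup{(2)}]
Part (1) follows from \eqref{eq:area} and \eqref{eq:graph}.

Suppose that $\mathbf{I}_f$ is onto. Then every element of $\mathcal{D}(\riem)$ extends to $W$. Let $W_*$ be the closure in $W(\riem)$ of the restrictions of smooth functions $\psi$ on $\sphere$ for which $d\psi$ has compact support in $\riem$. Since $\En(\psi)=\En_\riem(\psi)$, every element of $W_*$ extends to $W$ as well. If $u\in W(\riem)$ is orthogonal to $W_*$, then $u$ is harmonic. Testing against a function $\psi$ which passes from $0$ to $1$ across a smooth Jordan curve in $\riem$, we see that the flux of $u$ through every such curve is zero. Hence $u=h_1+\overline{h_2}$ with $h_1,h_2\in\mathcal{D}(\riem)$, and $u$ extends. Thus $\riem$ is an extension domain.

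Conversely, let $\riem$ be an extension domain. By the open mapping theorem there is a constant $C\ge1$ such that, for each $u\in W$, the restriction $u|_\riem$ has an extension $\tilde u$ with $\En(\tilde u)\le C\En_\riem(u)$. Lemma \ref{le:thin}, applied to $u-\tilde u$, shows that $[u]=[\tilde u]$ and that $\nabla u=\nabla\tilde u$ almost everywhere on $\overline\riem$. Therefore
\begin{equation}\label{eq:extension}
 \|[u]\|^2+\En_{\overline\riem}(u)\le C\En_\riem(u).
\end{equation}
By Lemma \ref{le:energy}, $\|\gr\|<1$. Taking $u=\max(r-|z-p|,0)$ in \eqref{eq:extension} gives $|\overline\riem\cap B(p,r)|\le C|\riem\cap B(p,r)|$. So $\partial\riem$ has no point of density, and its area is zero. The norm identity is now \eqref{eq:area}.

Given $h\in\mathcal{D}(\riem)$, choose an extension $H$ which is harmonic in the caps, and let $g$ be the component of $[H]$ in $\mathcal{D}^-$. Then $\overline\partial H=\overline\partial w_g$ on $\riem\cup D$, hence almost everywhere. Thus $H-w_g$ is constant and $h=\mathbf{I}_fg$. So $\mathbf{I}_f$ is an isomorphism, and by \eqref{eq:graph} the space $\mathcal{C}_f\mathcal{D}(\riem)$ is the graph of $\gr$.
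\end{proof}

\subsection{Domains with polar residual boundary}

\begin{lemma}\label{le:countable}
Let $b\in W$ be real, and suppose that outside a polar set it takes only countably many values on $\sphere\setminus\riem$. Then $\iint_\riem da\wedge db=0$ for every $a\in W(\riem)$.
\end{lemma}

\begin{proof}
By truncation we may take $a$ real and bounded. Choose an open set $O$ of small capacity which contains the polar set and outside which $b$ is continuous. Choose $\zeta\in W$ with $0\le\zeta\le1$, such that $\zeta=0$ on $O$ and $1-\zeta$ is small in $W^{1,2}(\sphere)$. Let $V\subset\mathbb{R}$ be an open set containing the countably many values, and put $b_V=\vartheta\circ b$, where $\vartheta$ is a primitive of $1-\chi_V$.

The set $X=\{z\notin O:b(z)\notin V\}$ is a compact subset of $\riem$. Let $\psi\in C_c^\infty(\riem)$ equal $1$ near $X$. The form $d((1-\psi)\zeta a)\wedge db_V$ vanishes almost everywhere in $\riem$, because its first factor vanishes on $O\cup X$ and its second factor vanishes where $b\in V$. Also $\iint_\riem d(\psi\zeta a)\wedge db_V=0$ by \eqref{eq:Stokes}. Hence $\iint_\riem d(\zeta a)\wedge db_V=0$.

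Let $V$ decrease to a set of length zero. The gradient of $b$ vanishes almost everywhere on the preimage of such a set, so $db_V\to db$ in $L^2$. Finally let $\zeta\to1$ in $W^{1,2}(\sphere)$ and almost everywhere. Since $a$ is bounded, $d(\zeta a)\to da$ in $L^2(\riem)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Faber}, part \textup{(3)}]
Necessity is contained in part (2). Suppose that $\|\gr\|<1$. The caps are then quasidisks, so $\partial\riem$ has area zero. By \eqref{eq:area}, $\mathbf{I}_f$ is bounded below. It remains to show that a function $h\in\mathcal{D}(\riem)$ orthogonal to its range is constant.

Let $w\in W$ solve $\overline\partial w=\chi_\riem\,d\bar h$. It is holomorphic in the caps, so $g=(\overline{w\circ f_i})$ belongs to $\mathcal{D}^-$. By \eqref{eq:Stokes},
\[ 0=\iint_{\sphere}dw\wedge dw_g=\iint_Ddw\wedge d\bar w+\iint_\riem d\bar h\wedge d(\mathbf{I}_fg). \]
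The last integral is zero by orthogonality, so $w$ is constant on each cap. By Lemma \ref{le:thin} it is constant quasi-everywhere on each closed cap. Lemma \ref{le:countable} therefore applies to the real and imaginary parts of $w$, and gives
\[ 0=\iint_\riem dh\wedge dw=\iint_\riem dh\wedge d\bar h .\qedhere \]
\end{proof}

\begin{remark}
Some hypothesis on $\partial\riem\setminus\bigcup_i\partial D_i$ is needed in part (3), since the caps do not detect this set. When there are no caps, $\mathbf{I}_f$ is onto exactly when $\mathcal{D}(\riem)$ contains only constants, that is, when $\sphere\setminus\riem$ is a null set in the sense of Ahlfors and Beurling \cite{AB}. For a non-polar residual set our criterion is the extension property in part (2); we do not give a purely geometric one.
\end{remark}

\section{Applications}\label{se:applications}

The first consequence is a dichotomy for quasiconformal deformations of a rigging.

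\begin{corollary}
Let $f$ be a rigging. For a quasiconformal map $\Phi$ of $\sphere$, let $\kappa(\Phi)$ be the Grunsky norm of the caps $\Phi(D_i)$. Then either $\kappa(\Phi)=1$ for every $\Phi$, or $\kappa(\Phi)<1$ for every $\Phi$ and $\inf_\Phi\kappa(\Phi)=0$.
\end{corollary}

\begin{proof}
Combine Corollary \ref{co:invariance}, Theorem \ref{th:Grunsky}(b) and Proposition \ref{pr:round}.
\end{proof}

Next, the Faber series, the Cauchy decomposition and the jump decomposition of \cite{RSS1,RSS2} extend to infinite connectivity. Let $\Omega_i=\sphere\setminus\overline{D_i}$. For $n\ge1$ let the Faber polynomial $\Phi_{i,n}$ be the image under $\mathbf{I}_f$ of the element whose $i$th entry is $\bar z^n$ and whose other entries are zero.

\begin{corollary}
Let $f$ be a rigging of an extension domain $\riem$.
\begin{enumerate}
\item The functions $n^{-1/2}\Phi_{i,n}$ form a Riesz basis of $\mathcal{D}(\riem)$.
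\item The map $(h_i)\mapsto\sum_ih_i|_\riem$ is an isomorphism from $\bigoplus_i\mathcal{D}(\Omega_i)$ onto $\mathcal{D}(\riem)$.
\item Every element of $\mathcal{H}$ is uniquely of the form $\mathcal{C}_fh-(k_i\circ f_i)$, with $h\in\mathcal{D}(\riem)$ and $(k_i)\in\bigoplus_i\mathcal{D}(D_i)$. Both parts depend continuously on the data.
\end{enumerate}
\end{corollary}

\begin{proof}
The elements $(2\pi n)^{-1/2}\bar z^n$ in the various entries form an orthonormal basis of $\mathcal{D}^-$, which gives (1). By Theorem \ref{th:Faber} applied to $\Omega_i$, the Faber operator of the single map $f_i$ is a contractive isomorphism onto $\mathcal{D}(\Omega_i)$, with lower bound $(1-\|\gr(f)\|^2)^{1/2}$. The map in (2), composed with the direct sum of these operators, is $\mathbf{I}_f$. Finally, (3) holds because $\mathcal{H}$ is the topological direct sum of the graph of $\gr(f)$ and $\mathcal{D}^+$.
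\end{proof}

\begin{example}
Suppose that the caps are uniform quasidisks, and that their closures lie in pairwise disjoint open sets $U_i$ for which the condensers $(\overline{D_i},U_i)$ have bounded capacity. Admissible functions for these condensers are collars, so (e) holds. In particular, the Faber operator is an isomorphism for the complement in $\mathbb{C}$ of the translates of a closed quasidisk by a lattice, provided the translates are disjoint.
\end{example}

The last example shows that the results for finite connectivity do not extend merely by imposing their hypotheses uniformly.

\begin{example}\label{ex:negative}
There is a countably connected domain, bounded by one point and by round circles with finite packing constant, whose Faber operator is not onto.

We first fill the open unit square $Q$ with closed disks in stages. Given finitely many disks, take a grid of small mesh $t$. In each grid square whose concentric triple lies in the uncovered part of $Q$, add the concentric disk of radius $t/4$. For small $t$ the new disks cover at least a tenth of the uncovered area. The resulting family covers almost all of $Q$, and the distance between any two of its disks is at least the smaller diameter.

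This family contains arbitrarily small disks $B(z_j,r_j)$ at distance at least $1/10$ from $\partial Q$. Take $f_j(z)=z_j+r_jz$, and let $g$ have $j$th entry $\bar z$ and all other entries zero. Outside this disk $w_g=r_j/(z-z_j)$, so $\En_S(w_g)=\En_{\mathbb{C}\setminus Q}(w_g)=O(r_j^2)$. By \eqref{eq:area} the Grunsky norm of the family is $1$.

For each $m\ge1$, choose a finite subfamily with Grunsky norm greater than $1-1/m$, and move it by the similarity taking $Q$ to the axis-parallel square of side $4^{-m}$ centred at $2^{-m}$. Let $\riem$ be the complement in $\sphere$ of all these closed disks and the origin. The disks are still separated as above, and a comparison of areas shows that their packing constant is finite. But $\|\gr\|=1$, so $\mathbf{I}_f$ is not onto, by Theorem \ref{th:Faber}.
\end{example}

\end{document}
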